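# A short proof of Bouc's characterization of rational $p$-biset functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc proved that a $p$-biset functor is rational if and only if it annihilates the ideal generated by one relation $\delta$ in a group of order $p^3$. We give a short, self-contained proof for all primes. A normal subgroup $C_p\times C_p$ gives an idempotent in the double Burnside ring. These idempotents generate Bouc's ideal, and each is exactly the obstruction to one step of an induction on the group order. No theorem about genetic bases or rational functors is assumed.

## 1. Introduction

### Definitions

Fix a prime $p$. All groups are finite $p$-groups. Let $B(Q,P)$ be the Grothendieck group of finite $(Q,P)$-bisets. Its elements are the morphisms $P\to Q$ of the biset category $\mathcal C_p$, and we write composition by juxtaposition. A *$p$-biset functor* is an additive functor $F$ from $\mathcal C_p$ to abelian groups. We write $fu$ for $F(f)(u)$, and $\partial F(P)$ for the intersection of the kernels of all proper deflations on $F(P)$.

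The Burnside functor is $B(P)=B(P,1)$. We identify $B(Q,P)$ with $B(Q\times P)$ by $(q,g)u=qug^{-1}$. For $T\trianglelefteq N\le P$ we write
$$[P/T]=\mathrm{Indinf}_{N/T}^P\in B(P,N/T),\qquad [T\backslash P]=\mathrm{Defres}_{N/T}^P\in B(N/T,P).$$

A group is *Roquette* if it has no normal subgroup isomorphic to $C_p\times C_p$. Its centre is then cyclic. For $T\le P$, define $Z_P(T)$ by $Z_P(T)/T=Z(N_P(T)/T)$. The subgroup $T$ is *genetic* if $N_P(T)/T$ is Roquette and
$$T^x\cap Z_P(T)\le T\ \Longrightarrow\ x\in N_P(T)\qquad(x\in P).$$
Genetic subgroups $S,T$ are *linked* if $S^x\cap Z_P(T)\le T$ and $T^y\cap Z_P(S)\le S$ for some $x,y\in P$. This is an equivalence relation, as Section 3 also shows. A *genetic basis* is a set of representatives of its classes. The functor $F$ is *rational* if
$$\mathcal I_{\mathcal G}=\bigoplus_{T\in\mathcal G}[P/T]\ :\ \bigoplus_{T\in\mathcal G}\partial F(N_P(T)/T)\longrightarrow F(P)$$
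is bijective for every $P$ and every genetic basis $\mathcal G$ of $P$.

Let $X=(J\times Z_0)\rtimes I$, where $I,J,Z_0$ have order $p$, and $I$ acts nontrivially on $J\times Z_0$ and fixes $Z_0$. Thus $X$ is extraspecial of order $p^3$ and exponent $p$, or dihedral of order $8$ if $p=2$. Put
$$\delta=[X/I]-[X/IZ_0]-[X/J]+[X/JZ_0]\in B(X).$$
Let $D$ be the subfunctor of $B$ generated by $\delta$, which Bouc denotes by $B_\delta$. So $D(P)=B(P,X)\delta$. Put $D(Q,P)=D(Q\times P)$.

**Theorem** (Bouc [6, Theorem 5.3]). *The groups $D(Q,P)$ form an ideal of $\mathcal C_p$. For a $p$-biset functor $F$, the following are equivalent.*

* **(a)** *$F$ is rational.*
* **(a′)** *Every group has some genetic basis $\mathcal G$ for which $\mathcal I_{\mathcal G}$ is bijective.*
* **(b)** *$F$ annihilates every $D(Q,P)$, that is, $F$ factors through $\mathcal C_p/D$.*
* **(c)** *$F(\delta\times\mathrm{Id}_P)=0$ for every $P$.*

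### Previous work

This theorem is the foundation of the Roquette category [8]; the general theory is presented in [7, Chapters 9–10]. The only proof I know of is Bouc's. It uses:

1. split injectivity of $\mathcal I_{\mathcal G}$, independence of the basis, and closure of rational functors under subquotients and duality, from [4];
2. a recursive construction of special genetic bases, from [5];
3. a detection criterion for rationality [6, Theorem 3.1];
4. rationality of $B/D$, proved through its dual [6, Theorem 3.7];
5. invariance of rationality under the Yoneda–Dress construction [6, Proposition 4.5];
6. a Yoneda covering argument in one direction, and a computation with the genetic idempotents of $X$ in the other [6, Section 5].

We use two earlier ideas. Splitting a functor along a normal $C_p\times C_p$ goes back to Hambleton, Taylor and Williams [11], who work with linearized bisets; see also Barker [1] and Coşkun–Yalçın [9, Section 6]. Replacing a subgroup $T$ by $C_T(E)A$ inside a section isomorphic to $X$ is due to Bouc ([5, Lemma 6.15] and the proof of [6, Theorem 3.7]). Bartel and Dokchitser use the same device in their proof of the Tornehave–Bouc theorem [3, Theorem 5.3].

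### What is new

The proof below uses none of items 1–6. It rests on two observations.

* **The error term is one copy of a relation.** Before linearization, the Hambleton–Taylor–Williams splitting has an error term $\omega$. It is a single copy of $\delta$, or of a restriction of $\delta$, lifted from a section of $P\times P$. Conversely, $\delta\times\mathrm{Id}_P$ is a multiple of one $\omega$. So $D$ is generated by explicit idempotents (Proposition 3).
* **Genetic subgroups can be handled by counting.** Being genetic and being linked can be read from a number of double cosets, and the splitting preserves this number. So *every* genetic basis descends to smaller groups (Lemma 5).

One induction then proves both directions, together with independence of the basis. Apart from elementary manipulation of bisets, the only outside input is the classical list of Roquette groups [10, Theorem 5.4.10]. They are the cyclic groups and, for $p=2$, the generalized quaternion groups and the dihedral and semidihedral groups of order at least $16$.

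The proof occupies Sections 2–4. Section 5 deduces items 3–5 and the comparison with Barker's definition of rationality, including the case $p=2$.

## 2. Idempotent generators of $D$

### Preliminaries

A $(Q\times P,X)$-biset $U$ is the same thing as a $(Q,X\times P)$-biset, and $U\times_XV\cong U\times_{X\times P}(V\times P)$ for every $X$-set $V$. Hence
$$D(Q,P)=B(Q,X\times P)\,(\delta\times \mathrm{Id}_P).\tag{1}$$
For $f\in B(P,R)$ we have $(\delta\times\mathrm{Id}_P)f=(\mathrm{Id}_X\times f)(\delta\times\mathrm{Id}_R)$. So $D$ is an ideal, and **(b) is equivalent to (c)**.

The elements $[X/I]-[X/IZ_0]$ and $[X/J]-[X/JZ_0]$ have the same permutation character: it is $p^2-p$ at $1$, it is $-p$ on $Z_0\setminus\{1\}$, and it is $0$ elsewhere. So $\delta$ has character zero. The orbit-counting formula gives $[H\backslash X]\delta=0$ in $B(1)=\mathbb Z$ for every $H\le X$. Thus
$$D(1,1)=0.\tag{2}$$

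Given a central subgroup $Z$ of order $p$ in $P$, put
$$e=\mathrm{Id}_P-\mathrm{Inf}_{P/Z}^P\mathrm{Def}_{P/Z}^P.$$
Since deflation is left inverse to inflation, $e$ is idempotent and
$$F(P)=\mathrm{Inf}_{P/Z}^PF(P/Z)\oplus eF(P),\qquad eF(P)=\ker \mathrm{Def}^P_{P/Z}.\tag{3}$$
If $T\trianglelefteq N\le P$ with $Z\le N$ and $Z\not\le T$, we also write $e$ for the idempotent of $N/T$ defined by $TZ/T$. Then
$$e[P/T]=[P/T]-[P/TZ]=[P/T]e.\tag{4}$$

### The element $\omega$

A *flag* in $P$ is a pair $Z<E$ of normal subgroups with $|Z|=p$ and $E\cong C_p\times C_p$. A group has a flag exactly when it is not Roquette.

Fix a flag and put $C=C_P(E)$. Let $\mathcal A$ be a set of representatives of the $P$-conjugacy classes of complements to $Z$ in $E$. Since $P/C$ is a $p$-subgroup of $GL_2(\mathbb F_p)$, there are two cases:

* $C=P$, and $\mathcal A$ consists of all $p$ complements;
* $|P:C|=p$, the group $P/C$ permutes the complements regularly, and $|\mathcal A|=1$.

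In both cases $N_P(A)=C$ for $A\in\mathcal A$. Define
$$i_A=[P/A]e\in B(P,C/A),\qquad r_A=e[A\backslash P]\in B(C/A,P),$$
$$\omega=e-\sum_{A\in\mathcal A}i_Ar_A\in B(P,P).$$
The elements $i_A$ and $r_A$ are opposite to each other. By (4), they and $\omega$ are unchanged by multiplication by $e$ on either side.

**Lemma 1.** *We have $\omega\in D(P,P)$.*

*Proof.* For $M\trianglelefteq H\le P$, the biset $U(H,M)=(P/M)\times_H(M\backslash P)$ is transitive, with point stabilizer
$$\Delta(H,M)=\{(x,y)\in H\times H: xM=yM\}.$$
By definition,
$$\omega=U(P,1)-U(P,Z)-\sum_{A\in\mathcal A}\bigl(U(C,A)-U(C,E)\bigr).$$
All these stabilizers lie between $\Lambda=\Delta(C,1)$ and $\Gamma=\Delta(P,E)\cong E\rtimes P$. Since $C$ is normal in $P$ and centralizes $E$, the subgroup $\Lambda$ is normal in $\Gamma$. We have $\Gamma/\Lambda=E\rtimes(P/C)$, and each stabilizer $\Delta(H,M)$ above has image $M\rtimes(H/C)$.

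If $C\ne P$, then $\Gamma/\Lambda\cong X$, with $I=P/C$, $J=A$ and $Z_0=Z$. The formula for $\omega$ reads
$$\omega=\mathrm{Indinf}_{\Gamma/\Lambda}^{P\times P}\,\delta.$$
If $C=P$, then $\Gamma/\Lambda=E$ and $\omega=\mathrm{Indinf}_{\Gamma/\Lambda}^{P\times P}\,\varepsilon$, where
$$\varepsilon=[E/1]-[E/Z]-\sum_{A\in\mathcal A}[E/A]+p[E/E].$$
Identifying $Z<E$ with $Z_0<JZ_0$, this is $\mathrm{Res}^X_{JZ_0}\delta$, term by term. ∎

Say that a subgroup $T\le P$ has *type* $A\in\mathcal A$ if either

* **(α)** $T\cap E=A$, or
* **(β)** $T\cap E=1$ and $T\not\le C$ (in which case $\mathcal A=\{A\}$).

For such $T$, put
$$N=N_P(T),\qquad T'=(T\cap C)A,\qquad N'=(N\cap C)A.$$
Then $T'\trianglelefteq N'\le C$ and $T'\cap E=A$.

**Lemma 2.** *Let $T$ have type $A$. The inclusions induce isomorphisms*
$$N/T\ \cong\ (N\cap C)/(T\cap C)\ \cong\ N'/T'.$$
*With this identification, we have the following equalities of morphisms with source $N/T$:*
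$$r_A[P/T]=e[C/T'],\qquad r_Y[P/T]=0\quad(Y\in\mathcal A,\ Y\ne A).\tag{5}$$

*Proof.* For every $Y\in\mathcal A$ we have $r_Y[P/T]=[Y\backslash P/T]-[E\backslash P/T]$.

In case (α), $N\le N_P(A)=C$, so $T'=T$ and $N'=N$. The $(C,N)$-biset $P/T$ is the disjoint union of the pieces $xC/T$, for $xC\in P/C$, and $xAx^{-1}$ acts trivially on $xC/T$. If $xAx^{-1}\ne Y$, then the $Y$-orbits on this piece are the $E$-orbits, so its contribution cancels. Only $Y=A$, $x\in C$ remains, and it contributes $[C/T]-[C/TZ]$.

In case (β), $P=CT$. So $N=(N\cap C)T$, which gives the first isomorphism. We have $[T,N\cap A]\le T\cap E=1$, while $T$ does not centralize $A$. So $N\cap A=1$ and $(N\cap C)\cap T'=T\cap C$, which gives the second. Finally, $P/T\cong C/(T\cap C)$ as a $(C,N\cap C)$-biset. Its quotients by $A$ and $E$ are $C/T'$ and $C/T'Z$. ∎

**Proposition 3.** *The elements $\omega$, for all flags in all groups, are idempotents and generate the ideal $D$. For a given flag and any $F$, we have $F(\omega)=0$ if and only if the map*
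$$r=(r_A)_{A\in\mathcal A}\ :\ eF(P)\longrightarrow\bigoplus_{A\in\mathcal A}eF(C/A)$$
*is bijective.*

*Proof.* Taking $T=A$ in (5) gives $r_Ai_A=e$, and $r_Yi_A=0$ for $Y\ne A$. Hence $\omega$ is idempotent, and $i=\sum i_A$ is a right inverse of $r$. On $eF(P)$ we have $ir=1-\omega$. So $r$ is surjective with kernel $\omega F(P)$.

For any $T$ having a type, (5) also gives
$$\omega[P/T]=e[P/T]-e[P/T'].$$
Apply this in the group $X\times Q$, with the flag $Z_0\times1<JZ_0\times1$, with $A=J\times1$ and with $T=I\times 1$. Then $T'=J\times1$. Restricting the right action to $1\times Q$, we obtain
$$\omega\,\bigl([X/I]\times\mathrm{Id}_Q\bigr)=\delta\times\mathrm{Id}_Q.$$
By (1) and Lemma 1, the elements $\omega$ generate $D$. ∎

## 3. Genetic subgroups and double cosets

Let $Z$ be central of order $p$ in $P$. For subgroups containing $Z$, being genetic and being linked can be tested in $P/Z$, directly from the definitions.

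To treat the other subgroups, let $m_P(S,T)$ be the number of double cosets $SxT$ that are *not* fixed by multiplication by $Z$. This number is symmetric in $S$ and $T$, and it vanishes if $Z\le S$. If $Z\not\le T$, the cosets of $T$ in $N_P(T)$ show that
$$m_P(T,T)\ge|N_P(T)/T|.\tag{6}$$

Suppose that $Z\not\le T$ and $N_P(T)/T$ is Roquette. Then $TZ/T$ is the only subgroup of order $p$ in the cyclic group $Z_P(T)/T$. So for all $S\le P$ and $x\in P$,
$$S^x\cap Z_P(T)\le T\iff S^x\cap TZ\le T\iff Z\cap S^xT=1\iff SxT\text{ is not fixed by }Z.$$
This gives two tests.

* **(G1)** A subgroup $T$ not containing $Z$ is genetic if and only if $N_P(T)/T$ is Roquette and equality holds in (6).
* **(G2)** Genetic subgroups $S,T$ with $Z\not\le T$ are linked if and only if $m_P(S,T)\ne0$. In that case $Z\not\le S$.

**Lemma 4.** *If $P$ is Roquette, its only genetic subgroup not containing $Z$ is $1$.*

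*Proof.* The trivial subgroup is genetic. Suppose $T\ne1$ and $Z\not\le T$. Then $P$ is dihedral or semidihedral of order at least $16$. The subgroup $T$ meets the cyclic maximal subgroup trivially, so $|T|=2$, and $N_P(T)=TZ$. Thus $T$ has $|P|/4\ge4$ conjugates, of which at most two lie in $TZ$. Any other conjugate meets $TZ$ trivially, so $T$ is not genetic. ∎

**Lemma 5.** *Fix a flag $Z<E$ in $P$.*

1. *Every genetic subgroup not containing $Z$ has a conjugate that has a type.*
2. *The map $T\mapsto T'/A$ sends the genetic subgroups of $P$ of type $A$ onto the genetic subgroups of $C/A$ not containing $E/A$. For these $T$ we have $N_C(T')=N'$.*
3. *Two genetic subgroups that have types are linked if and only if they have the same type $A$ and their images are linked in $C/A$.*

*Proof.* Let $T$ be genetic with $Z\not\le T$. If $T\cap E\ne1$, a conjugate of $T$ satisfies (α). If $T\cap E=1$, then $T\not\le C$, since otherwise $ET/T$ would be a normal $C_p\times C_p$ in $N_P(T)/T$. This proves part 1.

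Now let $S,T$ be any subgroups that have types. Forget the outer actions, so that $[S\backslash P]\in B(1,P)$ and $[P/T]\in B(P,1)$. In $B(1,1)=\mathbb Z$ we have
$$[S\backslash P]\,e\,[P/T]=|S\backslash P/T|-|S\backslash P/TZ|=\Bigl(1-\frac1p\Bigr)m_P(S,T).$$
By Lemma 1 and (2), $[S\backslash P]\,\omega\,[P/T]=0$. So the left side equals
$$\sum_{A\in\mathcal A}\bigl(r_A[P/S]\bigr)^{\mathrm{op}}\bigl(r_A[P/T]\bigr).$$
By (5), this is $[S'\backslash C]\,e\,[C/T']$ if the types agree, and $0$ otherwise. Therefore
$$m_P(S,T)=\begin{cases}m_{C/A}(S'/A,T'/A)&\text{if $S$ and $T$ both have type $A$,}\\ 0&\text{if their types differ,}\end{cases}\tag{7}$$
where $m_{C/A}$ is taken with respect to $E/A$.

If $T$ is genetic of type $A$, then (6), (7), (G1) and Lemma 2 give, in turn,
$$|N_C(T')/T'|\le m_{C/A}(T'/A,T'/A)=m_P(T,T)=|N/T|=|N'/T'|.$$
As $N'\le N_C(T')$, equality holds and $N_C(T')=N'$. The group $N'/T'\cong N/T$ is Roquette, so $T'/A$ is genetic by (G1).

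Conversely, let $T/A$ be a genetic subgroup of $C/A$ not containing $E/A$. Then $T\cap E=A$, so $T'=T$ and $N_P(T)=N_C(T)$. By (7) and (G1), $T$ is genetic in $P$. This proves part 2. Part 3 follows from (7) and (G2). ∎

Linkage is unaffected by conjugating either subgroup. So (G2) and Lemmas 4 and 5 also show, by induction on $|P|$, that it is an equivalence relation.

## 4. The induction

**Proposition 6.** *Let $F$ be a $p$-biset functor. Suppose that $\mathcal I_{\mathcal H}$ is bijective for every genetic basis $\mathcal H$ of every group of order less than $|P|$. Let $\mathcal G$ be any genetic basis of $P$.*

1. *If $P$ is Roquette, then $\mathcal I_{\mathcal G}$ is bijective.*
2. *For any flag in $P$, the map $\mathcal I_{\mathcal G}$ is bijective if and only if $F(\omega)=0$.*

*Proof.* The case $P=1$ is trivial. Otherwise let $Z$ be central of order $p$; in part 2, take it from the flag. Let $\mathcal G^-$ be the set of members of $\mathcal G$ not containing $Z$. The remaining members give a genetic basis of $P/Z$. By hypothesis, their part of $\mathcal I_{\mathcal G}$ is an isomorphism onto the first summand in (3).

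For $T\in\mathcal G^-$, the subgroup $TZ/T$ is the unique minimal normal subgroup of $N_P(T)/T$. So $\partial F(N_P(T)/T)=eF(N_P(T)/T)$. By (4), the rest of $\mathcal I_{\mathcal G}$ is a map
$$\mathcal I^-_{\mathcal G}:\bigoplus_{T\in\mathcal G^-}eF(N_P(T)/T)\longrightarrow eF(P).$$
Thus $\mathcal I_{\mathcal G}$ is bijective if and only if $\mathcal I_{\mathcal G}^-$ is. The same reasoning shows that all the maps $\mathcal I^-_{\mathcal H}$ for smaller groups are bijective.

If $P$ is Roquette, then $\mathcal G^-=\{1\}$ by Lemma 4, and $\mathcal I_{\mathcal G}^-$ is the identity.

Now consider a flag. Conjugating members of $\mathcal G$ changes $\mathcal I_{\mathcal G}$ only by an isomorphism of its source. So we may assume that every member of $\mathcal G^-$ has a type. By Lemma 5, the map $T\mapsto T'/A$ is a bijection from the members of type $A$ onto $\mathcal H_A^-$, for some genetic basis $\mathcal H_A$ of $C/A$. Since $N_C(T')=N'$, formula (5) says that
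$$r\circ\mathcal I_{\mathcal G}^-=\bigoplus_{A\in\mathcal A}\mathcal I^-_{\mathcal H_A}.$$
The right side is bijective. Hence $\mathcal I^-_{\mathcal G}$ is bijective if and only if $r$ is. By Proposition 3, this is equivalent to $F(\omega)=0$. ∎

**Proof of the Theorem.** We showed in Section 2 that $D$ is an ideal and that (b) and (c) are equivalent. By Proposition 3, (b) says that $F(\omega)=0$ for all flags in all groups. So (b) implies (a), by Proposition 6 and induction on $|P|$. Clearly (a) implies (a′).

Assume (a′). We show by induction on $|P|$ that all the maps $F(\omega)$ at $P$ vanish and all the maps $\mathcal I_{\mathcal G}$ at $P$ are bijective. Proposition 6, applied to the basis supplied by (a′), gives the first assertion. Applied to an arbitrary basis, it then gives the second. Hence (b) holds. ∎

## 5. Consequences

The statements in this section are due to Bouc [4, 5, 6]. We include them to show that the intermediate results of the original proof, and the comparison with Barker's definition, now follow quickly.

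**Corollary 7.** *Rational functors are closed under subfunctors, quotients, extensions, and the Yoneda–Dress construction $F\mapsto F_H=F(-\times H)$. The functor $B/D$ is the largest rational quotient of $B$.*

*Proof.* Since $\omega$ is idempotent, $F\mapsto\omega F(P)$ is exact. This gives the first three closure properties. The fourth follows from (c), because $F_H(\delta\times\mathrm{Id}_P)=F(\delta\times\mathrm{Id}_{P\times H})$.

As $D$ is an ideal, it annihilates $B/D$. Finally, the morphism $\delta\in D(X,1)$ sends $1\in B(1)$ to $\delta\in B(X)$. So $\delta$ vanishes in every rational quotient of $B$. ∎

**Corollary 8.** *A $p$-biset functor $F$ is rational if and only if*

* **(i)** *$\partial F(P)=0$ whenever $Z(P)$ is not cyclic, and*
* **(ii)** *$(\mathrm{Res}^P_C,\mathrm{Def}^P_{P/Z})$ is injective on $F(P)$ for every flag in every $P$.*

*Proof.* By the proof of Proposition 3, and by conjugation, $\omega F(P)$ consists of the elements killed by $\mathrm{Def}^P_{P/Z}$ and by $\mathrm{Defres}^P_{C/A}$ for all complements $A$ to $Z$ in $E$. Its vanishing gives (ii), and gives (i) on choosing $E$ central.

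Conversely, assume (i) and (ii). We show by induction on $|P|$ that every $u\in\omega F(P)$ is zero. If $C\ne P$, then $\mathrm{Res}^P_Cu\in\omega F(C)=0$, for the same flag viewed in $C$. So $u=0$ by (ii).

If $C=P$, let $M\trianglelefteq P$ have order $p$. If $M\le E$, then $\mathrm{Def}^P_{P/M}u=0$ by the description above. Otherwise $\mathrm{Def}^P_{P/M}u\in\omega F(P/M)=0$, for the image of the flag in $P/M$. So $u\in\partial F(P)$, and $u=0$ by (i). ∎

Let $K\subseteq B$ be the subfunctor of elements with zero permutation character. Barker's *rhetorical* $p$-biset functors [1] are those that annihilate every $K(Q\times P)$; compare [6, Remark 5.6]. Since $D\subseteq K$, they are rational.

**Corollary 9.** *We have $(K/D)(P)\cong(\mathbb Z/2)^d$, where $d$ is the number of members $T$ of a genetic basis of $P$ with $N_P(T)/T$ dihedral. Hence for odd $p$ we have $K=D$, and rational and rhetorical functors coincide. For $p=2$, the functor $B/D$ is rational but not rhetorical.*

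*Proof.* The functor $K/D$ is rational by Corollary 7, and $K(1)=0$. So it suffices to compute $eK(R)/eD(R)$ for a nontrivial Roquette group $R$, with central subgroup $Z$ of order $p$.

The group $eB(R)$ is spanned by the elements $b_T=[R/T]-[R/TZ]$ with $Z\not\le T$. Each has nonzero virtual cardinality. Besides $T=1$, there is one conjugacy class of such subgroups if $R$ is semidihedral, there are two if $R$ is dihedral, and there are none otherwise. Each such $T\ne1$ has order $2$, and the two complements to $Z$ in $TZ$ are conjugate in $R$. Therefore
$$b_1-2b_T=\mathrm{Ind}_{TZ}^R\,\varepsilon\in D(R).$$
If $R$ is not dihedral, $eB(R)/eD(R)$ is thus generated by one element of nonzero cardinality. So $eK(R)=eD(R)$.

Let $R$ be dihedral, so that $|R|\ge16$. Let $V,W$ represent the two classes, and put $\kappa=b_V-b_W$. Then $2\kappa\in D(R)$, so $\kappa\in K(R)$. The group $eB(R)/eD(R)$ is generated by $b_W$ and $\kappa$. Taking cardinalities shows that $eK(R)/eD(R)$ is generated by $\kappa$. It remains to show that $\kappa\notin D(R)$.

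For $v\in K(R)$, let $c_T$ be the coefficient of $[R/T]$ in $v$. Subtracting the character values of $v$ at $1$ and at the central involution gives
$$|R|\,c_1+\tfrac12|R|\,(c_V+c_W)=0.$$
So $c_V+c_W$ is even.

Every transitive $(R,X)$-biset factors through $\mathrm{Indinf}^R_{H/L}$ for some section $H/L$ isomorphic to a subquotient of $X$ [7, Lemma 2.3.26]. So $D(R)$ is spanned by elements $v\in K(R)$ lifted from sections with $|H/L|\le8$. For such $v$, the coefficients $c_V$ and $c_W$ cannot both be nonzero. Otherwise conjugates of both $V$ and $W$ would lie between $L$ and $H$, forcing $L=1$ and $H=R$. Hence $c_V$ is even for every element of $D(R)$, whereas it equals $1$ for $\kappa$.

Finally, the morphism $\kappa\in K(R\times1)$ sends $1\in(B/D)(1)$ to the nonzero class of $\kappa$. So $B/D$ is not rhetorical when $p=2$. ∎

The identification of $K/D$ with the cokernel of the exponential map [6, Theorem 6.5] is a separate result and is not treated here. Barker [2] gives a conceptual explanation of it.
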